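\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\HFhat}{\widehat{\mathit{HF}}}
\newcommand{\HFKhat}{\widehat{\mathit{HFK}}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Sign changes, triangles, and taut foliations on graph manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a direct proof of the theorem of Hanselman, Rasmussen, Rasmussen and Watson that every closed orientable graph manifold other than an L-space carries a coorientable taut foliation. The proof needs neither bordered Floer homology, nor the classification of foliations on Seifert fibered spaces, nor the theory of slope detection.
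\end{abstract}

\maketitle

\section{Introduction}

A closed three-manifold $Y$ is called an L-space when $H_1(Y)$ is finite and its order equals the dimension of $\HFhat(Y)$.\footnote{Floer homology is taken over $\bF=\bZ/2\bZ$. We return to the choice of coefficients after the proof.} No L-space carries a coorientable taut foliation, by work of Ozsv\'ath and Szab\'o \cite{OS04}, extended to $C^0$ foliations by Bowden \cite{Bow} and by Kazez and Roberts \cite{KR}. Lisca and Stipsicz proved the converse for Seifert fibered spaces over $S^2$ \cite{LS}. This note gives a new proof of the converse for all graph manifolds, that is, for prime three-manifolds whose JSJ pieces are Seifert fibered.

\begin{theorem}[Hanselman, J.~Rasmussen, S.~Rasmussen, Watson \cite{HRRW}]\label{main}
Every closed, connected, orientable graph manifold which is not an L-space carries a $C^0$ coorientable taut foliation.
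\end{theorem}

Here taut means that each leaf meets a closed transversal. Together with the results above and those of Boyer and Clay \cite{BC}, the theorem has the following consequence, also recorded in \cite{HRRW}.

\begin{corollary}
For a closed, connected, orientable graph manifold, not being an L-space, carrying a $C^0$ coorientable taut foliation, and having a left-orderable fundamental group are equivalent properties.
\end{corollary}

The proof of Theorem~\ref{main} in \cite{HRRW} assembles three substantial theories: the loop calculus for bordered Floer homology \cite{HW}, the description of L-space intervals by Turaev torsion \cite{RR}, and the detection and gluing theorems of \cite{BC}. The last of these rests on the classification of horizontal foliations by Eisenbud, Hirsch, Jankins, Neumann and Naimi \cite{EHN,JN,Nai}. A second proof, by S.~Rasmussen \cite{SR}, starts from that classification and \cite{RR} and computes L-space intervals recursively. Immersed curves later gave a more transparent L-space gluing theorem \cite{HRW}, by way of a structure theorem for bordered invariants, leaving the foliation side as it was. For links of surface singularities, see also N\'emethi \cite{Nem}.

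We use none of these results. Apart from classical topology, the inputs are the basic properties and surgery formulas of knot Floer homology, stated in Section~\ref{sec:simple}, and Gabai's theorem for the case $b_1>0$. The Floer theory reduces to counting sign changes in a sequence of integers. For a Seifert fibered space with three singular fibers, an extra sign change yields the angles of a hyperbolic triangle, and the triangle yields the foliation. Induction brings the general case down to this one. Finally, we foliate the pieces so that their boundary foliations depend on nothing but the slope, which makes gluing automatic.

The induction is driven by a cutting theorem. Let $M$ be a compact, connected, orientable three-manifold with torus boundary, and write $M(\alpha)$ for its Dehn filling along a rational slope $\alpha$. Let $\sN(M)$ be the closure, in the circle $\mathbb{P}H_1(\partial M;\bR)$ of real slopes, of the set of $\alpha$ for which $M(\alpha)$ is not an L-space.

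\begin{theorem}\label{cut}
If a torus divides a closed orientable non-L-space into $M_1$ and $M_2$, then $\sN(M_1)\cap\sN(M_2)\neq\emptyset$.
\end{theorem}

This statement is known \cite[Theorem 4]{HRRW}, and we prove it afresh. From J.~and S.~Rasmussen \cite{RR} we take the idea of presenting the union as surgery on a connected sum of Floer simple knots, and of reading the mapping cone as a string of signs (see also \cite{JR}). Their torsion calculations are replaced here by one integer-valued function which adds under connected sum.

\section{Simple knots and sign changes}\label{sec:simple}

Let $K$ be an oriented knot in an oriented rational homology sphere $Z$, with exterior $M$, meridian $\mu$ and a longitude $\lambda$. The relative $spin^c$ structures form an $H_1(M)$-torsor $S$, whose $\mu$-orbits are the $spin^c$ structures on $Z$. To each orbit $\fs$, knot Floer homology assigns a finitely generated, free, bigraded complex $C_\fs$ over $R=\bF[U,V]$. It has an Alexander grading with values in $\fs$, to which $V$ adds $\mu$ and $U$ adds $-\mu$. Setting $U=V=0$ gives homology $\HFKhat(K,\fs)$, inverting $U$ and $V$ gives homology $\bF[U^{\pm1},V^{\pm1}]$, and reversing the orientation of $Z$ dualizes the complexes.

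For $\xi\in\fs$, let $A_\xi$ be the homology of $C_\fs/UV$ in Alexander grading $\xi$, and let $B_\xi=\HFhat(Z,\fs)$. The substitutions $(U,V)=(0,1)$ and $(U,V)=(1,0)$ induce maps $v\colon A_\xi\to B_\xi$ and $h\colon A_\xi\to B_{\xi+\lambda}$. We need three formulas of Ozsv\'ath and Szab\'o \cite[Sections 4--6]{OS11}; the hat versions are reviewed in \cite[Section 2]{RR}.
\begin{itemize}
\item[(1)] Given $\xi$, for all large $n$ the group $A_\xi$ is the summand of $\HFhat(M(\lambda+n\mu))$ in some $spin^c$ structure.
\item[(2)] $\HFKhat(K_1\#K_2)\cong\HFKhat(K_1)\otimes\HFKhat(K_2)$. The gradings are combined by a map $S_1\times S_2\to S$ which is equivariant for the surjection $H_1(M_1)\oplus H_1(M_2)\to H_1(M)$ induced by inclusion.
\item[(3)] If $M(\lambda)$ is a rational homology sphere, then $\HFhat(M(\lambda))$ is the homology of the two-step complex $v+h\colon\bigoplus_{\xi\in S}A_\xi\to\bigoplus_{\xi\in S}B_\xi$.
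\end{itemize}

We say that $\mu$ is a \emph{simple} slope for $M$ if $K$ is Floer simple, meaning that each $\HFKhat(K,\fs)$ has dimension one. Equivalently, each $C_\fs$ is homotopy equivalent to $R$. The following fact is contained in \cite{RR}; we prove it using the staircases of \cite{OS05}.

\begin{lemma}\label{simple}
If $M(\mu)$ is an L-space, and so is $M(\lambda+n\mu)$ whenever $|n|$ is large, then $\mu$ is simple.
\end{lemma}

\begin{proof}
In each Alexander grading, $C_\fs$ is a finitely generated free graded complex over $\bF[UV]$. By (1) its reduction modulo $UV$ has one-dimensional homology, so its own homology is free. Hence $H_*(C_\fs)$ embeds in its localization $\bF[U^{\pm1},V^{\pm1}]$ and, being bigraded, is isomorphic to a monomial ideal. If this ideal has $d$ minimal generators, the relations between consecutive generators give a free resolution $R^{d-1}\to R^d$ with matrix entries in $(U,V)$. Choosing cycles for the generators and chains bounding the relations defines a quasi-isomorphism, hence a homotopy equivalence, from the resolution to $C_\fs$.

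The same reasoning in $-Z$ shows that the dual complex has torsion-free homology. That homology contains the cokernel of the transpose $R^d\to R^{d-1}$, which is a nonzero torsion module if $d>1$. So $d=1$.
\end{proof}

Suppose now that $\mu$ is simple, and let $\lambda$ be any class completing it to a basis of $H_1(\partial M)$. We refer to the line through $\lambda-y\mu$ as the slope $y$, and to $\mu$ as the slope $\infty$. Let $\ell\in\bQ$ be the slope of the rational longitude, so that $\lambda=\ell\mu$ in $H_1(M;\bQ)$. There is a unique function $a\colon S\to\bZ$ which vanishes on the support of $\HFKhat(K)$ and satisfies $a(\xi+\mu)=a(\xi)+1$. Put
\[
m(k)=\min_{\xi\in S}\,\bigl(a(\xi+k\lambda)-a(\xi)\bigr).
\]
The minimum exists because the difference depends only on the $\mu$-orbit of $\xi$.

For example, let $M$ be a solid torus whose meridian disk has slope $y=p/q$, with $q>0$. Then $H_1(M)=\bZ$ with $\mu=q$ and $\lambda=p$. The genus one diagram for $K$ has $q$ generators, lying in consecutive gradings $0,\dots,q-1$. Thus $\mu$ is simple, $a(\xi)=\lfloor\xi/q\rfloor$, and
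\begin{equation}\label{torus}
\ell=y,\qquad m(k)=\lfloor ky\rfloor.\tag{$*$}
\end{equation}

\begin{lemma}\label{signs}
If $\mu$ is simple and $\ell>0$, then $M(\lambda)$ fails to be an L-space exactly when $m(k)\le-2$ for some $k\geq1$.
\end{lemma}

\begin{proof}
Since $C_\fs\simeq R$, all the $A_\xi$ and $B_\xi$ are one-dimensional, and $A_\xi$ is generated by $V^{a(\xi)}$ or $U^{-a(\xi)}$. So $v\neq0$ precisely when $a(\xi)\ge0$, and $h\ne0$ precisely when $a(\xi)\le0$.

The complex in (3) splits over the $\lambda$-orbits in $S$, of which there are $|H_1(M(\lambda))|$. Index an orbit as $\xi+n\lambda$, and let $a_n=a(\xi+n\lambda)$. As a multiple of $\lambda-\ell\mu$ vanishes in $H_1(M)$, we have $a_n=\ell n+O(1)$. The summand for this orbit is the zigzag
\[
\cdots\to B_n\leftarrow A_n\to B_{n+1}\leftarrow A_{n+1}\to\cdots
\]
with one arrow out of $A_n$ deleted whenever $a_n\neq0$. It falls into finite paths, one for each pair $a_n,a_{n'}$ of consecutive nonzero terms. This path consists of $B_{n+1},A_{n+1},\dots,B_{n'}$, together with $A_n$ if $a_n<0$ and $A_{n'}$ if $a_{n'}>0$. A path has one-dimensional homology if it has an odd number of vertices, and is acyclic otherwise. Hence the dimension of the homology of the summand is the number of sign changes in $(a_n)$, ignoring zeros. (This count is the same for $\lambda$ and $-\lambda$, so the orientation of $\lambda$ in (3) is immaterial.)

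The sequence runs from $-\infty$ to $+\infty$. Therefore $M(\lambda)$ is not an L-space if and only if $a(\xi)\ge1$ and $a(\xi+k\lambda)\le-1$ for some $\xi$ and some $k\ge1$. Adding $\mu$ to $\xi$ raises both numbers by one, so this can be arranged exactly when $m(k)\le-2$.
\end{proof}

Let $Q$ be a sphere with $r\geq2$ holes. The $i$th boundary torus of $Q\times S^1$ has a basis consisting of the fiber $\mu$ and the curve $\lambda_i=\partial_iQ$, oriented as the boundary of $Q$. Slopes on $Q\times S^1$ are always measured in these bases.

\begin{proposition}\label{criterion}
Let $Y$ be obtained by gluing $M_1,\dots,M_r$ to the boundary tori of $Q\times S^1$. Suppose that $\mu$ is simple for each $M_i$, and define $\ell_i$ and $m_i$ using $\lambda_i$. If $\sum\ell_i>0$, then $Y$ fails to be an L-space exactly when $\sum m_i(k)\le-2$ for some $k\ge1$.
\end{proposition}

\begin{proof}
The exterior of a fiber in $Y$ consists of the $M_i$ joined along annuli of slope $\mu$. It is therefore the exterior of the connected sum of the core knots $K_i\subset M_i(\mu)$, with meridian $\mu$. We recover $Y$ by filling a longitude $\lambda$ homologous to $\sum\lambda_i$. By (2), $\mu$ is simple for this exterior, and $a$ takes the value $\sum a_i(\xi_i)$ on the image of $(\xi_1,\dots,\xi_r)$. Hence $\ell=\sum\ell_i$ and $m=\sum m_i$, and Lemma~\ref{signs} applies.
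\end{proof}

\section{Cutting and matching}

{\bf The proof of Theorem \ref{cut}.}
Suppose that the closed sets $\sN_i=\sN(M_i)$ are disjoint. Both are nonempty, since each $M_i$ has a filling with $b_1>0$. The circle is connected, so some rational slope $\mu$ lies in neither set. By Lemma~\ref{simple} it is simple on both sides. Measure slopes in a basis $(\mu,\lambda)$, and regard a collar of the torus as $Q\times S^1$ with $Q$ an annulus, $\lambda_1=\lambda$ and $\lambda_2=-\lambda$. The rational longitudes are $\ell_1\in\sN_1$ and $-\ell_2\in\sN_2$. They are distinct, and after reversing $\lambda$ if necessary we have $-\ell_2<\ell_1$. Proposition~\ref{criterion} gives $k\geq 1$ with $m_1(k)+m_2(k)\le-2$.

Take a rational $y\in(-\ell_2,\ell_1)$ with $ky\notin\bZ$. Then $\lfloor -ky\rfloor+\lfloor ky\rfloor=-1$, so the two integers
\[
m_1(k)+\lfloor-ky\rfloor,\qquad m_2(k)+\lfloor ky\rfloor
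\]
have sum at most $-3$, and one of them is at most $-2$. Apply Proposition~\ref{criterion} and \eqref{torus} with a solid torus in place of $M_2$ or of $M_1$, respectively. We find that $M_1(y)$ or $M_2(y)$ is not an L-space. Such $y$ are dense in $[-\ell_2,\ell_1]$, so this interval is covered by the disjoint closed sets $\sN_1$ and $\sN_2$. Each contains an endpoint, which is a contradiction.
\hfill$\Box$

\medskip
{\bf Standard foliations of the torus.}
Two foliations of a torus with the same slope need not match. The usual remedy is to thicken leaves and insert holonomy \cite{Gab92,BNR,BC,BGH}. We will do this once for each piece, aiming at a fixed model. The model comes from the generic homeomorphism of an interval (see \cite{KeR}).

Let $g$ be an orientation-preserving homeomorphism of $[0,1]$ or $S^1$ having a fixed point. A \emph{gap} is a component of the complement of the fixed set, and its sign is the direction in which $g$ moves it. Call $g$ \emph{generic} if every neighborhood of every fixed point contains whole gaps of both signs. For an example, choose a smooth function $\phi$ on $[0,1]$ which vanishes exactly on the middle-thirds Cantor set and has sign $(-1)^n$ on the intervals removed at stage $n$. If $u^\tau$ is the flow of $\phi(s)\partial_s$, then $u^\tau$ is generic for all $\tau\ne0$.

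Any two generic homeomorphisms of $[0,1]$ are conjugate by an increasing homeomorphism. Indeed, there are gaps of both signs before and after each gap and between any two, so a back-and-forth argument matches the two sets of gaps, preserving order and sign. Conjugacies between matched gaps extend to $[0,1]$, because the gaps are dense. The same holds on $S^1$, by cutting at fixed points which are not endpoints of gaps.

\begin{definition}
A foliation of a torus is \emph{standard} if it is homeomorphic to the suspension of a generic homeomorphism of $S^1$. Its slope is that of its closed leaves.
\end{definition}

A foliation of the torus with a closed leaf and no Reeb annulus is the suspension of the return map to a transverse circle meeting each closed leaf once \cite[Chapter I]{HH}. Such a foliation is therefore standard if the holonomy of each closed leaf has gaps of both signs arbitrarily near that leaf.

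\begin{lemma}\label{match}
Two standard foliations of a torus with the same slope are isotopic.
\end{lemma}

\begin{proof}
Generic homeomorphisms are conjugate, so some homeomorphism of the torus carries one foliation to the other. It suffices to realize each mapping class preserving the slope by a symmetry of the suspension of a generic $g$. These classes are generated by two reflections and the Dehn twist along a closed leaf. The reflections are realized because $g$ is conjugate to its inverse and to its mirror image. For the twist, write the annulus over a closed-up gap as $[-\infty,\infty]\times\bR/\bZ$, with interior leaves the lines of slope one. Let $\sigma\colon\bR\to[0,1]$ increase continuously from $0$ to $1$. Then $(x,\theta)\mapsto(x+\sigma(x),\theta+\sigma(x))$ preserves each leaf, and extends by the identity to a Dehn twist of the torus.
\end{proof}

\section{The main theorem}

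{\bf Decomposing into blocks.}
A \emph{block} is a copy of $P\times S^1$, where $P$ is a pair of pants. A \emph{block decomposition} of a closed, connected, orientable three-manifold is a finite family of disjoint separating tori cutting it into blocks and solid tori. We fix a product structure on each block. A torus of the family is \emph{filled} if it bounds one of the solid torus pieces.

We recall two facts about a block with one solid torus attached. If the meridian has integer slope, the union is $T^2\times I$. If the meridian has slope $\infty$, the union is a connected sum of two solid tori, each with meridian $\mu$.

\begin{definition}\label{admissible}
Assign a real slope to each torus of a block decomposition, choosing the meridian on each filled torus. This system of slopes is \emph{admissible} if, on every block, the slopes $(y_1,y_2,y_3)$ on the boundary tori $T_1,T_2,T_3$ are of one of the following types.
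\begin{itemize}
\item \emph{Vertical:} at least two of the $y_i$ are $\infty$.
\item \emph{Linear:} the $y_i$ are finite and $\sum y_i=0$.
\item \emph{Triangular:} the $y_i$ are finite, and there are integers $k\neq0$ and $b_1,b_2,b_3$ with $\sum b_i=1$ for which the numbers $t_i=b_i-ky_i$ satisfy
\[
t_i\ge0,\qquad t_1+t_2+t_3<1,\qquad t_i>0\ \text{ if $T_i$ is filled}.
\]
\end{itemize}
\end{definition}

{\bf Finding slopes.}
The next statement makes no assumption of primeness, so Dehn fillings may be taken freely in its proof.

\begin{proposition}\label{slopes}
Let $Y$ be a non-L-space. Every block decomposition of $Y$ with at least one block has an admissible system of rational slopes.
\end{proposition}

\begin{proof}
We first find real slopes, by induction on the number of blocks. Suppose there is one block, with meridians $y_1,y_2,y_3$. If exactly one $y_i$ were $\infty$, then $Y$ would be a connected sum of lens spaces, hence an L-space. So unless the triple is vertical or linear, the $y_i$ are finite with nonzero sum. Reversing the fiber negates the $y_i$ and preserves admissibility, so assume $\sum y_i>0$. By Proposition~\ref{criterion} and \eqref{torus}, we have $\sum\lfloor ky_i\rfloor\le-2$ for some $k\ge1$. Put $b_i=\lfloor ky_i\rfloor+1$. Then every $t_i$ is positive and
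\[
0<\textstyle\sum t_i<\sum t_i+k\sum y_i=\sum b_i\le1.
\]
Thus $\sum b_i=1$ and the triple is triangular.

Before the inductive step, observe that for a given block with given meridians on its filled tori, the triples allowed by Definition~\ref{admissible} form a closed set. Vertical and linear triples can only converge to vertical or linear ones. A triangular triple satisfies
\[
0<k\textstyle\sum y_i=1-\sum t_i\le1.
\]
So if one coordinate in a convergent sequence of triangular triples tends to $\infty$, then so does another, and the limit is vertical. If the limit is finite and not linear, then $k$ and the $b_i$ are bounded, hence constant along a subsequence. In the limit $t_i\geq0$, the $t_i$ of filled tori are unchanged, and $\sum t_i\neq 1$ because $\sum y_i\neq0$. The limit is then triangular.

Now let there be at least two blocks, and cut $Y$ into $M_1$ and $M_2$ along a torus $T$ shared by two of them. Theorem~\ref{cut} provides $\alpha\in\sN(M_1)\cap\sN(M_2)$. Choose rational $\alpha_n\to\alpha$ with $M_1(\alpha_n)$ not an L-space. These manifolds have fewer blocks than $Y$, so they have admissible systems. A subsequence of these converges to a system on $M_1$ which has slope $\alpha$ on $T$ and is admissible when $T$ is regarded as unfilled. The same argument applies to $M_2$, and the two systems together are admissible for $Y$.

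It remains to move the irrational slopes to nearby rational ones, leaving the rational slopes fixed. A vertical or triangular triple keeps its type under small changes of its irrational coordinates, since $t_i>0$ when $y_i$ is irrational. A linear triple never has exactly one irrational coordinate. Treat the blocks in an order in which each meets its predecessors in at most one torus. On reaching a linear block, at most one of its slopes has been moved, and in that case another irrational coordinate is available to restore $\sum y_i=0$. All the changes can be made arbitrarily small.
\end{proof}

{\bf Foliating a block.}
The use of hyperbolic triangles and finite covers of $PSL_2(\bR)$ below goes back to Jankins and Neumann \cite{JN}. Spinning around vertical annuli is also a familiar operation; see \cite{BNR,BC}.

\begin{proposition}\label{block}
Let $(y_1,y_2,y_3)$ be a rational admissible triple on a block, with $y_j\notin\bZ\cup\{\infty\}$ whenever $T_j$ is filled. Then the block has a coorientable foliation, transverse to the boundary, all of whose leaves meet the boundary. Its restriction to $T_i$ has slope $y_i$, and is a foliation by circles if $T_i$ is filled and a standard foliation otherwise.
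\end{proposition}

\begin{proof}
Let $\sH$ be the group of homeomorphisms of $\bR$ commuting with $x\mapsto x+1$. Elements $f_1,f_2,f_3\in\sH$ with $f_1f_2f_3=1$ define an action of $\pi_1(P\times S^1)$ on $\bR$, in which $\lambda_i$ acts by $f_i$ and $\mu$ by unit translation. Suspending gives a coorientable foliation of $P\times S^1$ transverse to the fibers. Each leaf covers $P$, and on $T_i$ we see a suspension whose slope is the translation number of $f_i$.

\smallskip
\emph{Step 1: linear and triangular slopes.} We find $f_i$ with product $1$ and translation numbers $y_i$, such that $f_j$ is conjugate to a translation if $T_j$ is filled. In the linear case, translations will do.

In the triangular case, take a hyperbolic triangle with angles $\pi t_i$, where an angle of zero means an ideal vertex. The products of reflections in adjacent sides are three isometries with product $1$. For a suitable orientation of the triangle, the $i$th is a rotation through $-2\pi t_i$ about the $i$th vertex, or a parabolic if $t_i=0$. Lift its action on the circle at infinity to $g_i\in\sH$ with translation number $-t_i$. Then $g_1g_2g_3$ is translation by an integer, which stays constant as the triangle is deformed. If we shrink the triangle to the center of the disk, its angle sum tends to $\pi$ and the $g_i$ tend to translations. The integer is therefore $-1$, and the maps
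\[
f_i(x)=\frac{g_i(kx)+b_i}{k}
\]
have the required properties.

\smallskip
\emph{Step 2: making the boundary standard.} We continue with the $f_i$ of Step 1. If all three tori are filled we are done. Otherwise, let $q_i$ be the denominator of $y_i$. Form an orbifold $O$ from $P$ by capping $\partial_jP$ with a cone of order $q_j\geq2$ for each filled $T_j$. Its fundamental group $\Gamma$ acts on $S^1=\bR/\bZ$, with the class $c_i$ of $\partial_iP$ acting by $f_i$. If $T_i$ is unfilled then $c_i$ has infinite order, because $\Gamma$ is the free product of the nontrivial cyclic groups generated by the other two classes. The cone groups act freely on $S^1$, so the stabilizer $\Gamma_x$ of a point is the fundamental group of an orientable surface $L_x$ covering $O$. Boundary circles of $L_x$ are nontrivial in $\Gamma$, so $L_x$ is not a disk.

We claim that $\Gamma_x$ acts on $[0,1]$ with every boundary circle of $L_x$ acting generically. Suppose first that $L_x$ is compact with connected boundary. Then the boundary is a nonempty product of commutators of free generators. Send the first two generators to $w$ and $u^1$, where $wu^1w^{-1}=u^2$, and the others to the identity; the boundary acts by $u^1$. In every other case, each boundary circle is nonzero in the countable free abelian group $H_1(L_x)$. Embed that group in $\bR$, and let it act by the flow $u^\tau$. This proves the claim.

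Choose a countable $\Gamma$-invariant set $D\subset S^1$ containing a dense subset of the fixed set of $c_i^{q_i}$ for each unfilled $T_i$. Following Denjoy, replace the points $x\in D$ by intervals $I_x$ of finite total length. Pick one $x$ in each orbit, and identify the union of the intervals over that orbit with $\Gamma\times_{\Gamma_x}[0,1]$, using the claim. This gives an action of $\Gamma$ on the enlarged circle which preserves the cyclic order, and so is by homeomorphisms. The collapsing map is equivariant. Lifting it to $\bR$ gives $f_i'\in\sH$ covering $f_i$, still with product $1$ and translation numbers $y_i$. We take the foliation defined by the $f_i'$.

If $T_j$ is filled then $c_j^{q_j}=1$, so $T_j$ is foliated by circles. If $T_i$ is unfilled, we check that $c_i^{q_i}$ is now generic. For $x\in D$ fixed by $c_i^{q_i}$, the $c_i$-orbit of $x$ has exactly $q_i$ points. Hence $c_i^{q_i}$ represents a boundary circle of $L_x$, and acts generically on $I_x$. By the choice of $D$, any fixed point of $c_i^{q_i}$ on the enlarged circle either lies in such an interval or has such intervals in each of its neighborhoods. So $c_i^{q_i}$ is generic, and the foliation on $T_i$ is standard.

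\smallskip
\emph{Step 3: vertical slopes.} Say $y_1=y_2=\infty$, so that $T_1$ and $T_2$ are unfilled. If $y_3=\infty$, put $f=1$. If $y_3=p/q$ is finite, let $f$ be translation by $y_3$; when $T_3$ is unfilled, compose this with the map acting as a rescaled copy of $u^1$ on each interval $[n/q,(n+1)/q]$. Start with the smooth foliation defined by $(f^{-1},1,f)$. If $y_3$ is finite, it is already correct on $T_3$.

Choose an arc in $P$ from $\partial_2P$ to $\partial_1P$ and, if $y_3=\infty$, a disjoint arc from $\partial_2P$ to $\partial_3P$. Thicken each arc to a band with transverse coordinate $s\in[-1,2]$, increasing in the direction of $\partial_2P$. Over a band, choose an oriented fiber coordinate $z$ in which the foliation is given by $dz$. Extend $\phi$ smoothly to $[-1,2]$ so that it is positive off $[0,1]$ and equals $1$ near the ends. Let $\psi\geq0$ be a smooth function which is positive on $[0,1]$ and zero near the ends. Over the band, replace $dz$ by
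\[
\phi(s)\,dz+\psi(s)\,ds.
\]
This form is nowhere zero, and is integrable because it involves only two variables. Every leaf of the new cooriented foliation meets a band, and hence meets $T_2$.

On a boundary torus met by a band, the closed leaves are the fibers over the zeros of $\phi$. They are all cooriented in the same direction around the torus, so there is no Reeb annulus. The other leaves spiral between them, in the sense determined by the sign of $\phi$. This foliation is standard of slope $\infty$.
\end{proof}

{\bf The proof of Theorem \ref{main}.}
A closed, orientable, prime three-manifold with $b_1>0$ has a coorientable taut foliation: for $S^1\times S^2$ take the product foliation, and otherwise use Gabai's theorem \cite[Theorem 5.5]{Gab83}. So let $Y$ be a non-L-space graph manifold with $b_1(Y)=0$. Every torus in $Y$ then separates.

Cut the base orbifolds of the Seifert pieces into pairs of pants, disks with at most one cone point, and M\"obius bands. Above these lie blocks, solid tori, and twisted $I$-bundles over the Klein bottle. A piece of the last kind also fibers over a disk with two cone points, so it is a block with two solid tori attached. Thus $Y$ has a block decomposition. Choose one with the fewest blocks. There is at least one, since lens spaces are L-spaces.

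No meridian has integer slope on the adjacent block, since the resulting $T^2\times I$ could be absorbed into a neighboring piece. Nor does a meridian have slope $\infty$. For then $Y=M_1(\mu)\#M_2(\mu)$, where $M_1$ and $M_2$ are the other two components of the complement of the block. By primeness $Y$ would be homeomorphic to one of these summands, which has fewer blocks.

Proposition~\ref{slopes} gives an admissible system of rational slopes, and Proposition~\ref{block} now applies to every block. Extend across the solid tori by meridian disks. On each remaining torus the two sides induce standard foliations of the same slope, and by Lemma~\ref{match} these agree after an isotopy of the gluing map. We obtain a foliation of $Y$. It is coorientable, because the pieces are coorientable and are glued along a tree. Every leaf meets a torus of the decomposition, where the foliation is a suspension, and so meets a closed transversal.
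\hfill$\Box$

\medskip
{\bf Coefficients.}
The formulas of \cite{OS11} hold over any field, and our arguments make no use of the characteristic. Suppose that $Y$ is a rational homology sphere and that $\HFhat(Y,\fs;\bZ)\not\cong\bZ$ for some $\fs$. By the universal coefficient theorem, $Y$ is not an L-space over $\bZ/p\bZ$ for some prime $p$. So the proof also gives Theorem~\ref{main} for L-spaces defined over $\bZ$.

\medskip
{\bf Closing remarks.}
The foliations built here are topological. By a theorem of Calegari \cite{Cal}, they can be isotoped to have smooth leaves and a continuous tangent plane field. They have no compact leaves, since a compact leaf in a rational homology sphere would separate and so miss every closed transversal.

At no point did we need to know that every taut foliation gives rise to an admissible system of slopes. That converse is where Naimi's theorem \cite{Nai} enters the earlier treatments, and it plays no part in Theorem~\ref{main}.

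\end{document}
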